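\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\Spin}{\mathrm{Spin}}
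\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\BSpinTop}{\mathrm{BSpinTop}}
\newcommand{\MSpinTop}{\mathrm{MSpinTop}}
\newcommand{\OS}{\Omega^{\Spin}}
\newcommand{\Och}{\operatorname{Och}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}

\title[Spin manifolds that bound topologically]{Top-degree KO-characteristic numbers decide which spin manifolds bound topologically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Anderson, Brown, and Peterson, a smooth spin manifold bounds exactly when its Stiefel--Whitney numbers and KO-characteristic numbers vanish. Some KO-characteristic numbers depend on the smooth structure, so the map from smooth to topological spin cobordism has a kernel. We compute this kernel in every dimension. It is an elementary abelian 2-group of rank $p(2k-1)$ in dimensions $8k+1$ and $8k+2$, where $p$ is the partition function, and it vanishes otherwise. In these dimensions we also determine which spin cobordism invariants are preserved by PL homeomorphisms, by homeomorphisms, and by homotopy equivalences. The first two answers differ, and we measure the difference by a formula involving the Kirby--Siebenmann class.
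\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Oriented cobordism does not see smooth structures. The class of an oriented manifold is determined by its Stiefel--Whitney and Pontryagin numbers \cite{Wal60}, and these are topological invariants by the work of Thom \cite{Tho52} and Novikov \cite{Nov65}. Spin cobordism behaves differently. Anderson--Brown--Peterson showed that one must add the $\KO$-characteristic numbers $\pi^J(M)\in\KO_n$, which are indexed by partitions $J$ \cite{ABP67}. The simplest of these is the $\alpha$-invariant $\pi^\varnothing$, and it is non-zero on certain exotic spheres of dimensions $8k+1$ and $8k+2$ \cite{Mil65,Ada66,ABP67}.

In this article we determine how much of spin cobordism is topological. That is, we find the $\KO$-characteristic numbers for which Novikov's theorem has an analog, and we compute the kernel of the forgetful map $\OS_n\to\Omega_n^{\mathrm{SpinTop}}$.

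Write $|J|$ for the sum of a partition $J$, write $\Part_1(d)$ for the set of partitions of $d$ with no part equal to 1, and write $p(d)$ for the number of all partitions of $d$. Our main result is the following.

\begin{thm}\label{thm:main}
A closed smooth spin $n$-manifold $M$ bounds a compact topological spin manifold if and only if
\begin{enumerate}[(i)]
\item its Stiefel--Whitney numbers and Pontryagin numbers vanish, and
\item in case $n=8k+1$ or $n=8k+2$, we have $\pi^J(M)=0$ for all $J\in\Part_1(2k)$.
\end{enumerate}
The kernel of $\OS_n\to\Omega_n^{\mathrm{SpinTop}}$ is isomorphic to $(\Z/2)^{p(2k-1)}$ if $n=8k+1$ or $8k+2$ with $k\geq 1$, and it is trivial otherwise. It is generated by differences of homeomorphic smooth spin manifolds.
\end{thm}

Products with exotic spheres account for part of this kernel. In dimension $8k+1$ they miss the numbers $\pi^J$ with $|J|=2k-1$. These numbers turn out to be invariant under PL homeomorphisms but not under homeomorphisms, and the failure can be computed. For $J=(j_1,\ldots,j_r)$, let $w_{2J}=w_{2j_1}\cdots w_{2j_r}$ be the corresponding product of normal Stiefel--Whitney classes.

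\begin{thm}\label{thm:formula}
Let $f:M'\to M$ be a spin homeomorphism of closed smooth spin manifolds of dimension $8k+1\geq 9$, with Kirby--Siebenmann invariant $\kappa(f)\in H^3(M;\Z/2)$. If $|J|=2k-1$, then
\[
\pi^J(M')-\pi^J(M)=\big\langle(\Sq^1w_{2J})^2\,\kappa(f),[M]\big\rangle\in\Z/2.
\]
\end{thm}

Together, these results lead to a complete list of the invariants in each of three categories.

\begin{thm}\label{thm:invariants}
Let $n=8k+1$ or $8k+2$ with $k\geq 1$. A homomorphism $\OS_n\to\Z/2$ is invariant under spin PL homeomorphisms, spin homeomorphisms, or spin homotopy equivalences if and only if it is a sum of Stiefel--Whitney numbers and of the invariants in the corresponding column of Table~\ref{table:invariants}.
\end{thm}

\begin{table}[h]
\caption{Invariant $\KO$-characteristic numbers}\label{table:invariants}
\begin{tabular}{c|ccc}
$n$ & PL homeomorphism & homeomorphism & homotopy equivalence\\
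\hline
$8k+1$ & $\pi^J$, $|J|=2k-1$ or $2k$ & $\pi^J$, $|J|=2k$ & $\pi^J$, $|J|=2k$\\
$8k+2$ & $\pi^J$, $|J|=2k$ & $\pi^J$, $|J|=2k$ & Ochanine's invariant
\end{tabular}
\end{table}

The key input to Theorem~\ref{thm:formula} comes from Buchanan--McKean's splitting of $\MSpin^h$ \cite{BM26}. They observed that the product $\ko\langle 2\rangle\wedge\ko\langle 4\rangle\to\ko\langle 8\rangle$ lifts to a suspension of the \textit{elephant spectrum} $F$, and they computed such a lift in cohomology. In their work the second factor is the quaternionic Atiyah--Bott--Shapiro class. We replace it by the class that compares the $\KO$-orientations of two smoothings. Since $\pi_1F$ is visible in ordinary cohomology, the lift turns a difference of mod 2 indices into an ordinary characteristic number.

The other half of Theorem~\ref{thm:main} requires invariants of topological spin manifolds, for which no $\KO$-Pontryagin classes are available. We build substitutes from an Euler class over the dihedral group of order 8, and we show that a secondary cohomology operation vanishes on them.

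\begin{rem}
The closest earlier results concern two particular invariants. The $\alpha$-invariant is not topological, as recalled above; see also \cite{Bru69}. On the other hand, Ochanine's invariant of spin $(8k+2)$-manifolds \cite{Och81} is a $\KO$-characteristic number, and Klaus \cite{Kla97} showed that it is one of the Kervaire invariants of \cite{BP66,Bro72a} and hence a spin homotopy invariant. We use Klaus's theorem for the last entry of Table~\ref{table:invariants}, which says that his example is the only one modulo Stiefel--Whitney numbers. Analogous questions for Pontryagin and Chern numbers were settled by Kahn \cite{Kah65} and Kotschick \cite{Kot12}. We know of no earlier determination of the kernel in Theorem~\ref{thm:main} or of the lists in Theorem~\ref{thm:invariants}.
\end{rem}

\subsection{Outline}
The article is organized as follows.
\begin{itemize}
\item Section~\ref{sec:facts} collects what we need about $\KO$-characteristic numbers and smoothing theory, and describes the proof strategy.
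\item In Section~\ref{sec:elephant} we use the elephant spectrum to prove Theorem~\ref{thm:formula}.
\item In Section~\ref{sec:constructing} we construct homeomorphic manifolds with prescribed differences of $\KO$-characteristic numbers.
\item In Section~\ref{sec:classes} we construct characteristic classes of topological spin bundles and use them to show that certain manifolds do not bound.
\item Theorems~\ref{thm:main} and~\ref{thm:invariants} are proved in Section~\ref{sec:kernel}.
\item Section~\ref{sec:problems} lists some related problems.
\end{itemize}

\section{Quick facts about $\KO$-characteristic numbers and smoothings}\label{sec:facts}

\begin{notn}
Homology and cohomology have coefficients in $\Z/2$ unless other coefficients are shown. We write $H$ for the mod 2 Eilenberg--Mac Lane spectrum and $\A$ for the Steenrod algebra. The cover of $\KO$ with homotopy in degrees $\geq d$ is denoted $\ko\langle d\rangle$. For $d\equiv 0,1,2,4\pmod 8$, its cohomology is generated over $\A$ by a class $x_d$ of degree $d$, and $H^*\ko\langle 2\rangle\cong\Sigma^2\A/\A\Sq^3$ \cite[p.~295]{Sto68}. We put $\Part_1=\bigcup_d\Part_1(d)$ and
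\[
n_J=\begin{cases}4|J| & |J|\text{ even},\\ 4|J|-2 & |J|\text{ odd}.\end{cases}
\]
Characteristic numbers always refer to the stable normal bundle $\nu$.
\end{notn}

\subsection{$\KO$-characteristic numbers}
The $\KO$-Pontryagin classes $\pi^j$ of \cite{ABP66} are stable characteristic classes of oriented bundles, given by integral polynomials in exterior powers. The total class $\pi_t=\sum_j\pi^jt^j$ takes sums to products, and $\pi_t(L)=1+(L-2)t$ for an oriented plane bundle $L$. For $J=(j_1,\ldots,j_r)$ we put $\pi^J=\pi^{j_1}\cdots\pi^{j_r}$. A closed smooth spin $n$-manifold $M$ has a $\ko$-fundamental class, and
\[\pi^J(M):=\langle\pi^J(\nu),[M]\rangle\in\KO_n.\]
The Pontryagin character of $\pi^J$ is $p_J$ plus terms of higher degree. Hence
\begin{equation}\label{eq:top number}
\pi^J(N)=p_J(N)\in\Z\qquad\text{if }\dim N=8k\text{ and }|J|=2k.
\end{equation}

\begin{thm}[Anderson--Brown--Peterson]\label{thm:abp}
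For every partition $J$, the class $\pi^J\in\KO^0(\BSO)$ has a lift to $\ko\langle n_J\rangle$, and these lifts can be chosen with the following properties.
\begin{enumerate}[(i)]
\item If $|J|$ is odd, then the image $\beta_J\in H^{n_J}\BSO$ of $x_{n_J}$ satisfies $\Sq^2\beta_J=w_{2J}^2$.
\item Let $f_J:\MSpin\to\ko\langle n_J\rangle$ be the product of the lift with the Atiyah--Bott--Shapiro orientation. Together with suitable cohomology classes, the $f_J$ give a 2-local equivalence
\[\MSpin\to\bigvee_{J\in\Part_1}\ko\langle n_J\rangle\vee\bigvee_i\Sigma^{d_i}H.\]
\end{enumerate}
Moreover, $\OS_*$ has no odd torsion.
\end{thm}
\begin{proof}
See \cite{ABP67} and \cite[Chapter XI]{Sto68}.
\end{proof}

For $|J|$ odd we have $f_J^*x_{n_J}=\beta_JU$, where $U$ is the Thom class. We will often use that a class which lifts to $\ko\langle d\rangle$ vanishes on complexes of dimension less than $d$, and that lifts to $\ko\langle d\rangle$ and $\ko\langle d'\rangle$ multiply to a lift to $\ko\langle d+d'\rangle$.

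\begin{notn}\label{notn:T}
For $n=8k+1$ or $8k+2$, let $T_n\subset\OS_n$ be the subgroup on which all Stiefel--Whitney numbers vanish. For $d\leq 2k$, let
\[T_n(d):=\{x\in T_n\mid\pi^J(x)=0\text{ for all }J\in\Part_1\text{ with }|J|>d\}.\]
Let $\eta\in\OS_1$ be the class of the non-bounding circle.
\end{notn}

\begin{cor}\label{cor:abp}
If $n\not\equiv 1,2\pmod 8$, then Stiefel--Whitney and Pontryagin numbers detect $\OS_n$. If $n=8k+i$ with $i\in\{1,2\}$, then the following hold.
\begin{enumerate}[(i)]
\item $\OS_n$ is an $\F_2$-vector space. The numbers $\pi^J$ with $J\in\Part_1$ and $n_J\leq n$ take arbitrarily prescribed values on it, and those with $n_J>n$ vanish.
\item The numbers $\pi^J$ with $J\in\Part_1$ and $|J|\leq 2k$ are coordinates on $T_n$. In particular, $T_n(d)$ has dimension $p(d)$ for $0\leq d\leq 2k$.
\item $T_n=\eta^i\cdot\OS_{8k}$.
\end{enumerate}
\end{cor}
\begin{proof}
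We read everything off from Theorem~\ref{thm:abp}. The homotopy of $\ko\langle n_J\rangle$ has torsion only in degrees $1,2\pmod 8$, where it has no free part. This gives the first claim and (i).

Since $H^*\ko\langle n_J\rangle$ is generated by its bottom class, the mod 2 Hurewicz map of $\ko\langle n_J\rangle$ is non-zero in degree $n_J$ and zero in higher degrees. So $T_n$ is the sum of the groups $\pi_n\ko\langle n_J\rangle=\Z/2$ with $n_J<n$, that is, with $|J|\leq 2k$. Each of these groups is $\eta^i\cdot\pi_{8k}\ko\langle n_J\rangle$, which gives (iii). Finally, adding parts equal to 1 identifies $\{J\in\Part_1\mid |J|\leq d\}$ with the set of partitions of $d$.
\end{proof}

\subsection{Normal maps and smoothings}
We refer to \cite{Bro72,HM74,KS77,MM79} for the material in this subsection. A spin structure depends only on the underlying spherical fibration, so it can be transported along a homotopy equivalence of closed manifolds. A \textit{spin} homotopy equivalence or homeomorphism is one that preserves the spin structures.

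\begin{setup}\label{setup:normal}
The space $\G/\OO$ carries a universal stable vector bundle $\xi$ with a fiber homotopy trivialization. The trivialization gives $\xi$ a spin structure, and it also gives a $\KO$-Thom class $U'$ pulled back from the trivial bundle. The Atiyah--Bott--Shapiro Thom class of $\xi$ is $\eps U'$ for a unique $\eps\in 1+\widetilde{\KO}{}^0(\G/\OO)$.

Let $M$ be a closed smooth spin $n$-manifold. A map $\vphi:M\to\G/\OO$ determines a degree one normal map $f:M'\to M$ with $\nu_{M'}=f^*(\nu_M\oplus\vphi^*\xi)$, so $M'$ is again spin. We obtain an $\OS_*$-linear map
\[\Delta:\OS_*(\G/\OO)\to\OS_*,\qquad[M,\vphi]\mapsto[M']-[M].\]
The trivialization identifies the Thom spectra of $\nu_M$ and $\nu_M\oplus\vphi^*\xi$. By the construction of $M'$, this identification carries the collapse map of $M$ to the image of the collapse map of $M'$. Therefore
\begin{equation}\label{eq:change}
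\pi^J(M')=\langle\pi^J(\nu_M\oplus\vphi^*\xi)\cdot\vphi^*\eps,[M]\rangle.
\end{equation}
\end{setup}

Every spin homotopy equivalence arises in this way from its normal invariant $\vphi$. Suppose that $n\geq 5$. By smoothing theory, the normal invariant of a homeomorphism lifts to $\Top/\OO$, and every map $M\to\Top/\OO$ arises from a homeomorphism $M'\to M$ with $M'$ smooth. The same holds for PL homeomorphisms and $\PL/\OO$.

The space $\G/\OO$ is simply connected, $\PL/\OO$ is 6-connected, and $\Top/\PL\simeq K(\Z/2,3)$. Thus the natural map $\kappa:\Top/\OO\to K(\Z/2,3)$ is 7-connected. The pullback of $\kappa$ to $M$ is the Kirby--Siebenmann invariant $\kappa(f)$, which vanishes if $f$ is PL. It also follows that $\BSpinTop$ is 3-connected.

\begin{notn}
Let $D_n^\PL\subset D_n^\Top\subset D_n^h$ be the subgroups of $\OS_n$ generated by the classes $[M']-[M]$, where $M'\to M$ is a spin PL homeomorphism, a spin homeomorphism, or a spin homotopy equivalence, respectively. Let $K_n$ be the kernel of $\OS_n\to\Omega_n^{\mathrm{SpinTop}}$.
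\end{notn}

Mapping cylinders show that $D_n^\Top\subset K_n$. For $n\geq 5$, the groups $D_n^\PL$ and $D_n^\Top$ are the images of $\OS_n(\PL/\OO)$ and $\OS_n(\Top/\OO)$ under $\Delta$.

By \cite{MK60}, there are closed almost parallelizable spin manifolds $K^4$ and $B^8$ whose $\alpha$-invariants generate $\KO_4$ and $\KO_8$. Their signatures are $\pm16$ and $\pm224$, and $\nu_B$ is pulled back from $240$ times a generator of $\widetilde{\KO}{}^0(S^8)$. The degree one normal maps $K\to S^4$ and $B\to S^8$ define elements $\gamma_4\in\pi_4(\G/\OO)$ and $\gamma_8\in\pi_8(\G/\OO)$.

\begin{lem}\label{lem:moore}
Let $q:P^d=S^{d-1}\cup_2e^d\to S^d$ be the pinch map. Then $\gamma_4q$ lifts to $\Top/\OO$, and $\gamma_8q$ lifts to $\PL/\OO$. Moreover, $\gamma_4^*(\eps-1)$ generates $\widetilde{\KO}{}^0(S^4)$.
\end{lem}
\begin{proof}
The groups $\pi_4(\G/\Top)$ and $\pi_8(\G/\PL)$ are identified with $\Z$ by one eighth of the signature. The images of $\gamma_4$ and $\gamma_8$ in these groups are even, so they become null after composing with $q$. The last claim is Equation~\ref{eq:change} for $J=\varnothing$ and $M=S^4$.
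\end{proof}

\subsection{Proof strategy}
Let $n=8k+1$ or $8k+2$. We prove Theorem~\ref{thm:main} by establishing the chain of inclusions
\[T_n(2k-1)\subset D_n^\Top\subset K_n\subset T_n(2k-1).\]
\begin{enumerate}[(i)]
\item We compute Equation~\ref{eq:change} when $n=8k+1$ and $|J|\geq 2k-1$. The bundle $\xi$ contributes nothing, and the contribution of $\eps$ is evaluated using the elephant spectrum.
\item We use this computation and the Anderson--Brown--Peterson splitting to realize every element of $T_n(2k-1)$ by a change of smoothing. This is the first inclusion.
\item We show that $\eta^2[N]\notin K_{8k+2}$ whenever $N$ has an odd Pontryagin number. This gives the last inclusion.
\end{enumerate}

\section{Homeomorphisms and the elephant spectrum}\label{sec:elephant}

\subsection{Removing the bundle $\xi$}
We first simplify Equation~\ref{eq:change}.

\begin{lem}\label{lem:remove xi}
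Let $X$ be a finite connected complex of dimension at most $8k+1$. Let $\nu$ and $\xi$ be oriented stable bundles on $X$, with $\xi$ fiber homotopy trivial. If $|J|\geq 2k-1$, then
\[\pi^J(\nu\oplus\xi)\equiv\pi^J(\nu)\pmod{2\KO^0(X)}.\]
\end{lem}
\begin{proof}
We identify bundles with their reduced $\KO$-classes. By Adams's computation of $J(X)$ \cite{Ada65}, the kernel of $\widetilde{\KO}{}^0(X)\to J(X)$ is 2-locally the image of $\psi^3-1$. So for any $m$ we can write
\[\xi=\psi^3\theta-\theta+2^m\theta'.\]
We may take $\theta$ to be oriented because $\psi^3$ fixes real line bundles, and we may take $\theta'$ to be oriented because $m$ is arbitrary. The ideal $\widetilde{\KO}{}^0(X)$ is nilpotent, so $\pi_t(2^m\theta')=\pi_t(\theta')^{2^m}\equiv 1\pmod 2$ for large $m$. We may therefore assume that $\xi=\psi^3\theta-\theta$. Setting $V=\nu-\theta$, we must compare $\pi^J(V+\psi^3\theta)$ with $\pi^J(V+\theta)$.

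Identities among $\KO$-Pontryagin classes and Adams operations can be checked in the representation ring of a maximal torus. There $\pi^j$ is the $j^\text{th}$ elementary symmetric function of classes of the form $y=L-2$, and
\[\psi^3y=9y+6y^2+y^3\equiv y+y^3\pmod 2.\]
Modulo 2, the difference $\pi^j(\psi^3\theta)-\pi^j(\theta)$ is thus a sum of classes $\pi^I(\theta)$ with $|I|\geq j+2$. By the Whitney sum formula, $\pi^J(V+\psi^3\theta)-\pi^J(V+\theta)$ is congruent to a sum of products $\pi^{I}(V)\pi^{I'}(\theta)$ with
\[d:=|I|+|I'|\geq|J|+2\geq 2k+1.\]
Such a product lifts to $\ko\langle n_I+n_{I'}\rangle$. We have $n_I+n_{I'}=4d-2$ if $d$ is odd and $n_I+n_{I'}\geq 4d-4$ if $d$ is even. In both cases $n_I+n_{I'}\geq 8k+2$, so the product vanishes on $X$.
\end{proof}

\begin{cor}\label{cor:change}
In Setup~\ref{setup:normal}, suppose that $n=8k+1$ and $|J|\geq 2k-1$. Then
\begin{equation}\label{eq:simple change}
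\pi^J(M')-\pi^J(M)=\langle\pi^J(\nu_M)\cdot\vphi^*(\eps-1),[M]\rangle.
\end{equation}
If $|J|=2k$, then this difference is zero. In particular, $D^h_{8k+1}\subset T_{8k+1}(2k-1)$.
\end{cor}
\begin{proof}
Since $\KO_{8k+1}=\Z/2$, the formula follows from Equation~\ref{eq:change} and Lemma~\ref{lem:remove xi}. The class $\eps-1$ lifts to $\ko\langle 2\rangle$ because $\G/\OO$ is simply connected. If $|J|=2k$, the product therefore lifts to $\ko\langle 8k+2\rangle$ and vanishes on $M$. The last claim follows because Stiefel--Whitney numbers are homotopy invariants.
\end{proof}

\subsection{Lifting to the elephant spectrum}
Following \cite{BM26}, let $F$ be the fiber of the ring map $\ko\to H$. It is a connective $\ko$-module with $\pi_0F=\Z$, and $\pi_1F\to\pi_1\ko=\Z/2$ is an isomorphism. The groups $H^0F$ and $H^1F$ are one-dimensional, with generators $e_0$ and $e_1$.

\begin{prop}[Buchanan--McKean]\label{prop:elephant}
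The product $\ko\langle 2\rangle\wedge\ko\langle 4\rangle\to\ko\langle 8\rangle=\Sigma^8\ko$ has a lift to $\Sigma^8F$ under which
\[e_0\mapsto\Sq^2x_2\otimes x_4\qquad\text{and}\qquad e_1\mapsto x_2\otimes\Sq^3x_4.\]
\end{prop}
\begin{proof}
See \cite[Section 5]{BM26}.
\end{proof}

The next lemma explains why such a lift is useful for computing mod 2 indices.

\begin{lem}\label{lem:evaluate}
Let $M$ be a closed smooth spin manifold of dimension $8k+1$. Let $c:\Sigma^\infty M_+\to\Sigma^{8k}F$ be a map, and let $\bar c\in\KO^0(M)$ be its composite with $\Sigma^{8k}F\to\ko\langle 8k\rangle\to\KO$. Then $\langle\bar c,[M]\rangle=\langle c^*e_1,[M]\rangle$ in $\Z/2$.
\end{lem}
\begin{proof}
The number $\langle\bar c,[M]\rangle$ is the image under $\pi_1F\cong\pi_1\ko$ of the composite
\[\Sph^{8k+1}\xrightarrow{[M]}M_+\wedge\ko\xrightarrow{c\wedge 1}\Sigma^{8k}F\wedge\ko\longrightarrow\Sigma^{8k}F.\]
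For any connective spectrum, the Hurewicz map onto $H_1(-;\Z)$ is surjective. Since $H_0(F;\Z)=\Z$ and $H^1F\neq 0$, the class $e_1$ is non-zero on the generator of $\pi_1F$. So it suffices to pull $e_1$ back along the composite. As $H^1\ko=0$, the action map sends $e_1$ to $e_1\otimes x_0$, and this class pulls back to $\langle c^*e_1,[M]\rangle$.
\end{proof}

Because $\Top/\OO$ is 2-connected and $\pi_3\KO=0$, the restriction of $\eps-1$ to $\Top/\OO$ has a unique lift $\tilde\eps$ to $\ko\langle 4\rangle$.

\begin{lem}\label{lem:leading}
We have $\tilde\eps^*x_4=\Sq^1\kappa$ in $H^4(\Top/\OO)$.
\end{lem}
\begin{proof}
The only non-zero element of $H^4(\Top/\OO)\cong H^4K(\Z/2,3)$ is $\Sq^1\kappa$, so we need only show that $\tilde\eps^*x_4\neq 0$. Restrict to the map $P^4\to\Top/\OO$ of Lemma~\ref{lem:moore}. Lifts to $\ko\langle 4\rangle$ are also unique on $P^4$, so $\tilde\eps$ restricts to the composite of $q$ with a generator of $\pi_4\ko\langle 4\rangle$. This composite is non-zero on $H^4$.
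\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $\vphi:M\to\Top/\OO$ classify $f$, and write $\kappa=\kappa(f)$. Here $n_J=8k-6$. By Bott periodicity, the product $\ko\langle 8k-6\rangle\wedge\ko\langle 4\rangle\to\ko\langle 8k\rangle$ is a suspension of the product in Proposition~\ref{prop:elephant}. So the class $\pi^J(\nu_M)\cdot\vphi^*(\eps-1)$ lifts to a map
\[c:\Sigma^\infty M_+\longrightarrow\ko\langle 8k-6\rangle\wedge\ko\langle 4\rangle\longrightarrow\Sigma^{8k}F,\]
and $c^*e_1=\beta_J\cdot\Sq^3\Sq^1\kappa$ by Lemma~\ref{lem:leading}. Equation~\ref{eq:simple change} and Lemma~\ref{lem:evaluate} give
\begin{equation}\label{eq:beta formula}
\pi^J(M')-\pi^J(M)=\langle\beta_J\cdot\Sq^3\Sq^1\kappa,[M]\rangle.
\end{equation}
The operations $\Sq^1$ and $\Sq^2$ into the top degree of a spin manifold vanish. Since $\Sq^1u\cdot\Sq^1v=\Sq^1(u\cdot\Sq^1v)$, the Cartan formula gives $\langle u\cdot\Sq^2v,[M]\rangle=\langle\Sq^2u\cdot v,[M]\rangle$. Now $\Sq^3\Sq^1=\Sq^2\Sq^2$, so the right side of Equation~\ref{eq:beta formula} equals $\langle\Sq^2\Sq^2\beta_J\cdot\kappa,[M]\rangle$. Finally,
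\[\Sq^2\Sq^2\beta_J=\Sq^2(w_{2J}^2)=(\Sq^1w_{2J})^2.\qedhere\]
\end{proof}

\section{Constructing homeomorphic spin manifolds}\label{sec:constructing}
Throughout this section, $k\geq 1$. We begin with the classes that can be realized by PL homeomorphisms.

\begin{prop}\label{prop:PL}
We have $T_{8k+1}(2k-2)\subset D^\PL_{8k+1}$ and $T_{8k+2}(2k-1)\subset D^\PL_{8k+2}$.
\end{prop}
\begin{proof}
Let $n=8k+1$ or $8k+2$, and let $y\in\OS_{n-8}$. Since $2y=0$, the class $[S^8]\times y\in\widetilde\Omega^\Spin_n(S^8)$ lifts along $q$ to $\widetilde\Omega_n^\Spin(P^8)$. By Lemma~\ref{lem:moore}, its image under $\gamma_8$ comes from $\OS_n(\PL/\OO)$. Applying $\Delta$, we find that $[B]\cdot y\in D_n^\PL$. In particular, $[B]\cdot y\in T_n$.

Products vanish in $\widetilde{\KO}{}^0(S^8)$, so each $\pi^j$ with $j\geq 1$ is additive on this group. Hence $\pi_t(\nu_B)\equiv 1\pmod 2$, and
\[\pi^J([B]\cdot y)=\alpha(B)\cdot\pi^J(y)\in\KO_n=\Z/2.\]
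Multiplication by $\alpha(B)$ is an isomorphism $\KO_{n-8}\to\KO_n$. By Corollary~\ref{cor:abp}, the classes $[B]\cdot y$ are therefore exactly the elements of $T_n$ on which $\pi^J$ vanishes for all $J\in\Part_1$ with $n_J>n-8$. The condition $n_J\leq n-8$ means $|J|\leq 2k-2$ if $n=8k+1$, and it means $|J|\leq 2k-1$ if $n=8k+2$.
\end{proof}

For the remaining classes, we need to know that the number in Equation~\ref{eq:beta formula} can be non-zero.

\begin{lem}\label{lem:realize}
There is an element of $\pi_9(\ko\langle 2\rangle\wedge\Top/\OO)$ on which the class $x_2\otimes\Sq^3\Sq^1\kappa$ is non-zero.
\end{lem}
\begin{proof}
Put $Y=K(\Z/2,3)$. Since $\kappa:\Top/\OO\to Y$ is 7-connected, it induces a surjection on $\pi_9(\ko\langle 2\rangle\wedge-)$. So we may replace $\Top/\OO$ by $Y$.

Let $C$ be the cofiber of the fundamental class $\Sigma^\infty Y\to\Sigma^3H$, and let $\iota$ generate $H^*\Sigma^3H$. The map $H^*\Sigma^3H\to\widetilde H^*Y$ is an isomorphism through degree 6, and its kernel in degree 7 is spanned by $\Sq^4\iota$. Hence $C$ is 6-connected, and $H^7C$ is spanned by one class, which maps to $\Sq^4\iota$. By the Hurewicz theorem, $\pi_9(\ko\langle 2\rangle\wedge C)=\Z/2$ is detected in cohomology. Thus an element of $\pi_9(\ko\langle 2\rangle\wedge\Sigma^3H)$ lifts to $\ko\langle 2\rangle\wedge Y$ if and only if $x_2\otimes\Sq^4\iota$ vanishes on it.

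Under the isomorphism $\pi_9(\ko\langle 2\rangle\wedge\Sigma^3H)\cong H_6\ko\langle 2\rangle$, the class $x_2\otimes\theta\iota$ evaluates as $\chi(\theta)x_2$, where $\chi$ is the antipode of $\A$. The ideal $\A\Sq^3$ is zero in degree 4, so $\chi(\Sq^4)x_2$ and $\chi(\Sq^3\Sq^1)x_2$ are linearly independent. Choose a homology class on which the first vanishes and the second does not.
\end{proof}

\begin{prop}\label{prop:Top}
For $n=8k+1$ and $n=8k+2$, we have $T_n(2k-1)\subset D_n^\Top$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:PL}, we may assume that $n=8k+1$, and we need only realize a basis of $T_n(2k-1)/T_n(2k-2)$. Fix $J_0\in\Part_1(2k-1)$, so that $\ko\langle n_{J_0}\rangle=\Sigma^{8k-8}\ko\langle 2\rangle$. Smashing the splitting of Theorem~\ref{thm:abp} with $\Top/\OO$ decomposes $\widetilde\Omega_n^\Spin(\Top/\OO)_{(2)}$. Consider the element whose $J_0$-component is given by Lemma~\ref{lem:realize} and whose other components vanish. An odd multiple of it is represented by a map $\vphi:M\to\Top/\OO$.

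Since $f_J^*x_{n_J}=\beta_JU$, for $J\in\Part_1(2k-1)$ we have
\[\langle\beta_J\cdot\vphi^*\Sq^3\Sq^1\kappa,[M]\rangle=\begin{cases}1 & J=J_0,\\ 0 & J\neq J_0.\end{cases}\]
By Equation~\ref{eq:beta formula}, these are the numbers $\pi^J$ of the class $\Delta[M,\vphi]\in D_n^\Top$. This class lies in $T_n(2k-1)$ by Corollary~\ref{cor:change}. As $J_0$ varies, we obtain the desired basis.
\end{proof}

\begin{ex}
The first case in which $\Part_1(2k-1)$ is non-empty is $k=2$ and $J=(3)$. For a spin homeomorphism $f:M'\to M$ in dimension 17, Theorem~\ref{thm:formula} reads
\[\pi^{(3)}(M')-\pi^{(3)}(M)=\langle w_7^2\,\kappa(f),[M]\rangle.\]
Proposition~\ref{prop:Top} provides an example in which this number is 1.
\end{ex}

\section{Characteristic classes of topological spin bundles}\label{sec:classes}
The goal of this section is the following non-bounding result.

\begin{thm}\label{thm:nonbounding}
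Let $N$ be a closed smooth spin manifold of dimension $8k$ with an odd Pontryagin number. Then $\eta^2[N]$ has non-zero image in $\Omega^{\mathrm{SpinTop}}_{8k+2}$.
\end{thm}

We will detect $\eta^2[N]$ by a secondary operation. The classes to which we apply it come from a symmetric power of the Thom class. This idea goes back to Thom's construction of Stiefel--Whitney classes \cite{Tho52} and to Wu's proof that Pontryagin classes are homotopy invariant modulo 4 \cite{Wu54}.

\subsection{A secondary operation}

\begin{setup}\label{setup:secondary}
Let $E$ be the fiber of $(\Sq^1,\Sq^2):H\to\Sigma H\vee\Sigma^2H$, and let $u\in H^0E$ be the fundamental class. The quotient $\A/(\A\Sq^1+\A\Sq^2)$ vanishes in degrees 1, 2, and 3. So for $1\leq i\leq 3$, the group $H^iE$ is the group of relations $\theta_1\Sq^1+\theta_2\Sq^2=0$ of degree $i+1$. These are spanned by
\[\Sq^1\Sq^1=0,\qquad(\Sq^2\Sq^1)\Sq^1=0,\qquad\Sq^3\Sq^1+\Sq^2\Sq^2=0.\]
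Writing $b$ and $\phi$ for the classes given by the first and last relations, we have
\[H^1E=\langle b\rangle,\qquad H^2E=0,\qquad H^3E=\langle\Sq^2b,\phi\rangle.\]
Let $X$ be a spectrum, and let $x\in H^nX$ satisfy $\Sq^1x=\Sq^2x=0$. Choose a lift $\tilde x:X\to\Sigma^nE$ of $x$, and set
\[\Phi(x):=\tilde x^*\phi\in H^{n+3}X/(\Sq^1H^{n+2}X+\Sq^2H^{n+1}X).\]
Another choice of lift changes $\tilde x^*\phi$ by a class of the form $\Sq^3y+\Sq^2y'$, so $\Phi(x)$ is well-defined and natural. It is Adams's operation $\Phi_{1,1}$ \cite{Ada60}, taken modulo a larger indeterminacy.
\end{setup}

\begin{defn}
A cohomology class $x$ of a spectrum or space is \textit{good} if $\Sq^1x=\Sq^2x=0$ and $\Phi(x)=0$.
\end{defn}

Pullbacks of good classes are good. The following lemma is our reason for considering them.

\begin{lem}\label{lem:detect}
Let $g\in\pi_nX$. If some good class $x\in H^nX$ is non-zero on $g$, then $\eta^2g\neq 0$.
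\end{lem}
\begin{proof}
Otherwise $g$ extends to a map $\Sph^n\cup_{\eta^2}e^{n+3}\to X$, so the bottom class of this two-cell complex is good. But $\Phi_{1,1}$ detects $\eta^2$ \cite{Ada60}, and the indeterminacy is zero on this complex.
\end{proof}

\begin{lem}\label{lem:cartan}
If $x\in H^*X$ and $y\in H^*Y$ are annihilated by $\Sq^1$ and $\Sq^2$, then
\[\Phi(x\otimes y)=\Phi(x)\otimes y+x\otimes\Phi(y)\]
on $X\wedge Y$. In particular, products of good classes are good.
\end{lem}
\begin{proof}
The right side is well-defined because multiplication by $x$ or $y$ commutes with $\Sq^1$ and $\Sq^2$. By naturality, it suffices to treat $u\otimes u\in H^0(E\wedge E)$. Choose a lift $\mu:E\wedge E\to E$ of this class. Since $H^2E=0$, we have $\mu^*\phi=z\otimes u+u\otimes z'$ with $z,z'\in H^3E$.

Choose a map $\Sph\to E$ on which $u$ is non-zero. The restrictions of $\mu$ to $E\wedge\Sph$ and $\Sph\wedge E$ are lifts of $u$, so $z$ and $z'$ are congruent to $\phi$ modulo $\Sq^2b$. The classes $\Sq^2b\otimes u=\Sq^2(b\otimes u)$ and $u\otimes\Sq^2b=\Sq^2(u\otimes b)$ lie in the indeterminacy.
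\end{proof}

\begin{cor}\label{cor:thom}
Suppose that an $\R^n$-bundle over a space $X$ has a good Thom class $U$. Then $x\in H^*X$ is good if and only if $xU$ is good.
\end{cor}
\begin{proof}
The Thom isomorphism commutes with $\Sq^1$ and $\Sq^2$. Applying Lemma~\ref{lem:cartan} and pulling back along the Thom diagonal gives $\Phi(xU)=\Phi(x)U$.
\end{proof}

\subsection{Homology of the dihedral group}
Let $\Gamma$ be the symmetry group of a square, and let $\lambda$ be its standard 2-dimensional representation. Recall from \cite{AM04} that
\[H^*B\Gamma=\F_2[s,t,c]/(st),\qquad w_1(\lambda)=s+t,\qquad w_2(\lambda)=c.\]
The Wu formula gives $\Sq^1c=(s+t)c$, so the ideals $(s)$ and $(t)$ are closed under Steenrod operations. In the ideal $(s)$, and also in the quotient $H^*B\Gamma/(t)=\F_2[s,c]$, the total square of $s^ic^j$ is $s^ic^j(1+s)^i(1+s+c)^j$. Thus
\begin{equation}\label{eq:squares}
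\Sq^1(s^ic^j)=(i+j)s^{i+1}c^j,\qquad
\Sq^2(s^ic^j)=\binom{i+j}{2}s^{i+2}c^j+j\,s^ic^{j+1}.
\end{equation}

\begin{lem}\label{lem:odd}
No non-zero class of odd degree in $H^*B\Gamma$ is annihilated by both $\Sq^1$ and $\Sq^2$.
\end{lem}
\begin{proof}
Every class of odd degree lies in the direct sum $(s)\oplus(t)$. By symmetry, it suffices to consider a sum $y$ of distinct monomials $s^ic^j$ with $i$ odd. If $\Sq^1y=0$, then only odd $j$ occur, by Equation~\ref{eq:squares}. The part of $\Sq^2y$ with even exponents of $c$ is then $cy$. So $\Sq^2y=0$ forces $y=0$.
\end{proof}

\begin{defn}
For $m\geq 1$, let $\zeta_m\in H_{8m}B\Gamma$ be the functional that first sets $t=0$ and then adds the coefficients of $c^{4m}$ and $s^2c^{4m-1}$.
\end{defn}

\begin{lem}\label{lem:zeta}
Let $Z$ be a finite skeleton of $B\Gamma$ of dimension greater than $8m$, and let $DZ_+$ be the Spanier--Whitehead dual of $Z_+$. Then $\zeta_m\in H_{8m}Z=H^{-8m}DZ_+$ is good.
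\end{lem}
\begin{proof}
The antipode fixes $\Sq^1$ and $\Sq^2$, so these operations act on $H^*DZ_+$ by the transposes of their actions on $H^*Z$. We first check that $\zeta_m$ vanishes on their images, using Equation~\ref{eq:squares}. The only monomials whose images could involve $c^{4m}$ or $s^2c^{4m-1}$ are the following:
\[\Sq^1(sc^{4m-1})=0,\qquad\Sq^2(c^{4m-1})=s^2c^{4m-1}+c^{4m},\qquad\Sq^2(s^2c^{4m-2})=0.\]
The functional $\zeta_m$ vanishes on each of these. Thus $\Sq^1\zeta_m=\Sq^2\zeta_m=0$.

The group containing $\Phi(\zeta_m)$ is dual to the space of classes in $H^{8m-3}Z$ that are annihilated by $\Sq^1$ and $\Sq^2$. This space is zero by Lemma~\ref{lem:odd}.
\end{proof}

\subsection{Dihedral Euler classes}
We now construct good classes on the base of a topological bundle.

\begin{setup}\label{setup:euler}
Let $\omega$ be a topological $\R^n$-bundle with zero section over a finite complex $X$. The group $\Gamma$ permutes the four vertices and the two diagonals of the square. It therefore acts on the fiberwise products of four and of two copies of $\omega$. The Borel construction gives bundles $\omega_4$ and $\omega_2$ over $X\times B\Gamma$, of ranks $4n$ and $2n$.

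Sending each vertex to its diagonal gives a fiberwise closed embedding $\delta:\omega_2\to\omega_4$, and hence a map of Thom spaces. Let $U_4$ and $U_2$ be the Thom classes. Define $e(\omega)\in H^{2n}(X\times B\Gamma)$ by
\[\delta^*U_4=e(\omega)\cdot U_2.\]
This class is natural in $\omega$.

The permutation representation on the vertices is the sum of $\lambda$ and the permutation representation on the diagonals. So if $\omega$ is a vector bundle, then $\omega_4=\omega_2\oplus(\omega\otimes\lambda)$. Writing $w(\omega)=\prod_l(1+z_l)$ formally, we get
\begin{equation}\label{eq:euler}
e(\omega)=w_{2n}(\omega\otimes\lambda)=\prod_{l=1}^n\big(z_l^2+(s+t)z_l+c\big).
\end{equation}
\end{setup}

\begin{prop}\label{prop:good}
Suppose that $X$ is 3-connected and that $n$ is divisible by 4. Then the slant product $e(\omega)/\zeta_m\in H^{2n-8m}X$ is good for every $m\geq 1$.
\end{prop}
\begin{proof}
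Restriction to $\{*\}\times B\Gamma$ is an isomorphism on cohomology through degree 3. By the Thom isomorphism, we can test whether $U_4$ and $U_2$ are good after this restriction. There $\omega_4$ and $\omega_2$ become $n$ times a vector bundle, so they are spin. The Thom class of a spin vector bundle is good because $H^i\MSpin=0$ for $1\leq i\leq 3$. Hence $U_4$ and $U_2$ are good. Then $e(\omega)U_2=\delta^*U_4$ is good, and so is $e(\omega)$ by Corollary~\ref{cor:thom}.

Let $Z$ be as in Lemma~\ref{lem:zeta}. The slant product $e(\omega)/\zeta_m$ is the pullback of $e(\omega)\otimes\zeta_m$ along the coevaluation map
\[X_+\wedge\Sph\longrightarrow X_+\wedge Z_+\wedge DZ_+.\]
It is therefore good by Lemmas~\ref{lem:cartan} and~\ref{lem:zeta}.
\end{proof}

It remains to evaluate these classes on smooth manifolds. This is easiest on a square $N\times N$, and squares suffice for our purpose.

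\begin{lem}\label{lem:square}
Let $N$ be a closed smooth manifold of dimension $8k$ with a normal bundle $\nu$ of even rank $\ell>4k$. Let $J=(j_1,\ldots,j_r)$ be a partition of $2k$, and put $m_i=\ell/2-j_i$. Then
\[\Big\langle\prod_{i=1}^re(\nu\times\nu)/\zeta_{m_i},\,[N\times N]\Big\rangle=\langle w_{2J}^2,[N]\rangle.\]
\end{lem}
\begin{proof}
Let $\lambda_i$ be the pullback of $\lambda$ from the $i^\text{th}$ factor of $(B\Gamma)^r$, and put $a_i=w_1(\lambda_i)$ and $c_i=w_2(\lambda_i)$. Evaluating on $[N]$ defines a class
\[Q:=\Big\langle\prod_{i=1}^rw_{2\ell}(\nu\otimes\lambda_i),\,[N]\Big\rangle\in H^*(B\Gamma)^r,\]
which is a polynomial in the $a_i$ and $c_i$. Top Stiefel--Whitney classes are multiplicative, so the corresponding class for $N\times N$ is $Q^2$. The left side of the formula is therefore $\langle Q^2,\zeta_{m_1}\times\cdots\times\zeta_{m_r}\rangle$.

Every exponent in $Q^2$ is even. On a monomial $(s+t)^{2i}c^{2j}$, the functional $\zeta_m$ is non-zero exactly when $i=0$ and $j=2m$. So we need the coefficient of $\prod_ic_i^{\ell-2j_i}$ in $Q$. After setting $a_i=0$, Equation~\ref{eq:euler} gives
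\[w_{2\ell}(\nu\otimes\lambda_i)=\sum_hw_h(\nu)^2c_i^{\ell-h}.\]
The coefficient in question is thus $\langle w_{2j_1}^2\cdots w_{2j_r}^2,[N]\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonbounding}]
Choose a partition $J$ of $2k$ with $p_J(N)$ odd. Then $\langle w_{2J}^2,[N]\rangle=1$. Suppose that $\eta^2[N]$ bounds topologically. Then so does $\eta^2[N\times N]$, and the Pontryagin--Thom construction shows that this class vanishes in $\pi_*\MSpinTop$.

Give $\BSpinTop$ a CW structure with one 0-cell and no cells of dimension 1, 2, or 3. By compactness, the normal map of $N\times N$ lands in a finite 3-connected subcomplex $X$ such that $\eta^2[N\times N]$ already vanishes in the Thom spectrum over $X$. For a sufficiently large even $\ell$, the universal stable bundle on $X$ is represented by an $\R^{2\ell}$-bundle $\omega$ whose pullback to $N\times N$ is $\nu\times\nu$, where $\nu$ has rank $\ell$.

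The Thom class $U$ of $\omega$ is good because $H^iX=0$ for $1\leq i\leq 3$. With $m_i$ as in Lemma~\ref{lem:square}, the class
\[x=\Big(\prod_{i=1}^re(\omega)/\zeta_{m_i}\Big)\cdot U\]
is good by Proposition~\ref{prop:good} and Lemma~\ref{lem:cartan}. It is non-zero on $[N\times N]$ by Lemma~\ref{lem:square}. This contradicts Lemma~\ref{lem:detect}.
\end{proof}

\section{Calculating the kernel}\label{sec:kernel}
We can now identify all of the subgroups introduced in Section~\ref{sec:facts}. First we recall the two properties of Ochanine's invariant $\Och:\OS_{8k+2}\to\Z/2$ that we need. For $N$ of dimension $8k$, the value $\Och(\eta^2[N])$ is the signature of $N$ modulo 2 \cite{Och81}, which is also the Euler characteristic $\chi(N)$ modulo 2. Moreover, $\Och$ is invariant under spin homotopy equivalences \cite{Kla97}.

\begin{thm}\label{thm:subgroups}
If $n\not\equiv 1,2\pmod 8$ or $n\leq 2$, then $K_n=0$. For $k\geq 1$, we have
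\begin{align*}
D^\PL_{8k+1}&=T_{8k+1}(2k-2),\\
D^\Top_{8k+1}=K_{8k+1}=D^h_{8k+1}&=T_{8k+1}(2k-1),\\
D^\PL_{8k+2}=D^\Top_{8k+2}=K_{8k+2}&=T_{8k+2}(2k-1),\\
D^h_{8k+2}&=T_{8k+2}\cap\ker(\Och).
\end{align*}
\end{thm}
\begin{proof}
Stiefel--Whitney classes and rational Pontryagin classes are defined for topological bundles \cite{Tho52,KS77}, so the corresponding numbers vanish on $K_n$. By Corollary~\ref{cor:abp}, this gives $K_n=0$ for $n\not\equiv 1,2\pmod 8$.

Now let $n=8k+i$ with $i\in\{1,2\}$ and $k\geq 0$, and let $x\in K_n$. Then $x\in T_n$, so $x=\eta^i[N]$ for some $N$ of dimension $8k$. The class $\eta^2[N]$ bounds topologically, so all Pontryagin numbers of $N$ are even by Theorem~\ref{thm:nonbounding}. By Equation~\ref{eq:top number},
\begin{equation}\label{eq:vanish}
\pi^J(x)=\eta^ip_J(N)=0\qquad\text{for every partition $J$ of }2k.
\end{equation}
If $k=0$, this shows that $x=0$. If $k\geq 1$, then together with Proposition~\ref{prop:Top} it gives
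\[T_n(2k-1)\subset D_n^\Top\subset K_n\subset T_n(2k-1),\]
so these groups are equal.

The claim for $D_{8k+2}^\PL$ now follows from Proposition~\ref{prop:PL}, and the claim for $D^h_{8k+1}$ follows from Corollary~\ref{cor:change}. A PL homeomorphism has $\kappa(f)=0$, so Theorem~\ref{thm:formula} gives $D^\PL_{8k+1}\subset T_{8k+1}(2k-2)$. The reverse inclusion is Proposition~\ref{prop:PL}.

It remains to consider $D^h_{8k+2}$. It is contained in $T_{8k+2}\cap\ker(\Och)$ by the homotopy invariance of $\Och$ and of Stiefel--Whitney numbers. Conversely, an element of this intersection has the form $\eta^2[N]$ with $\chi(N)$ even, and we may take $N$ to be simply connected. The torus with its Lie framing represents $\eta^2$, and it admits a degree one normal map to $S^2$ of Kervaire invariant one. By the product formula \cite[Chapter III]{Bro72}, the surgery obstruction of
\[N\times S^1\times S^1\longrightarrow N\times S^2\]
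is $\chi(N)$ modulo 2, which is zero. So this map is normally cobordant to a homotopy equivalence $M'\to N\times S^2$. Thus $\eta^2[N]=[M']-[N\times S^2]$ lies in $D^h_{8k+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (i) and (ii) define the trivial subgroup if $n\not\equiv 1,2\pmod 8$ or $n\leq 2$, and they define $T_n(2k-1)$ otherwise. By Theorem~\ref{thm:subgroups}, this subgroup is $K_n$, and it equals $D_n^\Top$. Its rank is given by Corollary~\ref{cor:abp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariants}]
A homomorphism has the stated invariance exactly when it vanishes on $D_n^\PL$, $D_n^\Top$, or $D_n^h$. Each entry of Table~\ref{table:invariants} vanishes on the relevant subgroup by Theorem~\ref{thm:formula}, Equation~\ref{eq:vanish}, and Theorem~\ref{thm:subgroups}. The last of these also shows that the subgroup is the common kernel of that entry and the Stiefel--Whitney numbers. As $\OS_n$ is a finite-dimensional $\F_2$-vector space, these functionals span its annihilator.
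\end{proof}

Since $\Och(\eta^2[\mathbb{HP}^{2k}])=1$, the group $D^h_{8k+2}$ has rank $p(2k)-1$. Table~\ref{table:ranks} gives the ranks of all of these groups for $k\leq 5$. The ranks of $\OS_n$ are taken from \cite{BM26}.

\begin{table}[h]
\caption{Dimensions over $\F_2$}\label{table:ranks}
\begin{tabular}{c|rrrrrrrrrr}
$n$ & 9 & 10 & 17 & 18 & 25 & 26 & 33 & 34 & 41 & 42\\
\hline
$\OS_n$ & 2 & 3 & 5 & 7 & 11 & 15 & 23 & 31 & 45 & 60\\
$D_n^\PL$ & 1 & 1 & 2 & 3 & 5 & 7 & 11 & 15 & 22 & 30\\
$D_n^\Top=K_n$ & 1 & 1 & 3 & 3 & 7 & 7 & 15 & 15 & 30 & 30\\
$D_n^h$ & 1 & 1 & 3 & 4 & 7 & 10 & 15 & 21 & 30 & 41
\end{tabular}
\end{table}

\begin{rem}
Two new phenomena appear in dimensions 17 and 18. In dimension 17, there are homeomorphic smooth spin manifolds whose difference is not a sum of differences of PL homeomorphic ones. In dimension 18, there are spin homotopy equivalent smooth manifolds that are not topologically spin cobordant, although their Stiefel--Whitney numbers agree and there are no Pontryagin numbers.
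\end{rem}

\section{Related problems}\label{sec:problems}

\subsection{PL spin cobordism}
The kernel of $\OS_n\to\Omega_n^{\mathrm{SpinPL}}$ lies between $D_n^\PL$ and $K_n$. Theorem~\ref{thm:subgroups} therefore determines it unless $n=8k+1\geq 17$. In those dimensions our methods only show that its rank lies between $p(2k-2)$ and $p(2k-1)$.

\begin{ques}
In dimension $8k+1$, are the numbers $\pi^J$ with $|J|=2k-1$ invariants of PL spin cobordism?
\end{ques}

\subsection{Explicit examples}
The smoothings in Proposition~\ref{prop:Top} come from a homotopy-theoretic existence argument.

\begin{prob}
Describe a closed smooth spin 17-manifold $M$ and a homeomorphism $f:M'\to M$ with $\langle w_7^2\,\kappa(f),[M]\rangle\neq 0$.
\end{prob}

\subsection{Quaternionic spin structures}
By \cite{BM26}, $\Spin^h$ cobordism is detected by Stiefel--Whitney numbers and $\mathrm{KSp}$-characteristic numbers. The latter take values in $\Z/2$ in dimensions $8k+5$ and $8k+6$.

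\begin{prob}
Determine which $\mathrm{KSp}$-characteristic numbers of $\Spin^h$ manifolds are topological invariants.
\end{prob}

\end{document}
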